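\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref,titlesec}
\titleformat{\section}{\centering\normalfont\scshape}{\thesection .}{1em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection .}{1em}{}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\w}{\mathsf{w}}
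\newcommand{\btau}{\boldsymbol{\tau}}

\title{\bf The Critical Ising Partition Function on Random Surfaces:\\ A Proof without Parametrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Duits, Hayford and Lee: near its multicritical point, the regularized partition function of the quartic $2$-matrix model converges, in the sense of logarithmic differentials, to the $\btau$-function of the $(3,4)$ string equation. At finite $n$ we express the differential through the resolvent of one scalar integral operator. After rescaling, this operator converges in norm to two copies of the analogous operator for the string equation. The proof needs no parametrices, no asymptotics of recurrence coefficients and no computer algebra. It also gives the regularizing factor in closed form.
\end{abstract}

\tableofcontents

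\section{Introduction}
The subject of this paper is the partition function
\begin{equation}
Z_n(\tau,t,H;N)=\iint\exp N\tr\Big(\tau XY-\frac12X^2-\frac{te^H}{4}X^4-\frac12Y^2-\frac{te^{-H}}{4}Y^4\Big)\,dX\,dY,
\end{equation}
where $X,Y$ are Hermitian of size $n$. The integral converges for $t>0$. We continue it to $t<0$ through the upper half-plane, so that the eigenvalues run along a contour $\Gamma$ from $e^{3\pi i/4}\infty$ to $e^{-\pi i/4}\infty$. We always take $N=n$, and we work near the multicritical point
\[
\tau_c=\frac14,\qquad t_c=-\frac5{72},\qquad H_c=0.
\]

Kazakov and Boulatov \cite{Kaz86,BK87} identified this point with the phase transition of the Ising model on random planar maps; a rigorous treatment of the planar free energy is in \cite{DHL25}. It was predicted in \cite{BDKS90,GM90,CGM90} that the double scaling limit is governed by the $(3,4)$ string equation. The corresponding problem for one matrix leads to Painlev\'e I and was settled in \cite{FIK92,DK06,BD16}.

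The prediction was proved by Duits, Hayford and Lee \cite{DHL26}, and theirs is the only proof we know of. They apply the Deift--Zhou method to a $4\times4$ Riemann--Hilbert problem. The local parametrices fail to match the global one, and this is repaired with nested shrinking discs, in the spirit of \cite{Mol19}. The resulting expansions of the recurrence coefficients are then substituted into a formula for $\dd\log Z_n$, and the divergent terms are cancelled by computer algebra using the discrete string equations. The proof below needs neither the matching nor the cancellation.

\subsection{The string equation and its $\btau$-function}
With $'=\partial/\partial\nu$, the $(3,4)$ string equation for $U,V$ is
\begin{equation}
\begin{aligned}
0&=\tfrac12V''-\tfrac32UV+\tfrac52\eta V+\mu,\\
0&=\tfrac1{12}U^{(4)}-\tfrac34UU''-\tfrac38(U')^2+\tfrac32V^2+\tfrac12U^3-\tfrac5{12}\eta(3U^2-U'')+\nu .
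\end{aligned}
\end{equation}
Together with its flows in $\mu$ and $\eta$ it is a Hamiltonian system. Its Hamiltonians $H_1,H_2,H_5$ are given in \cite[Theorem 1.1]{Hay24}, and they define $\btau$ by
\[
\dd\log\btau=H_1\,d\nu+H_2\,d\mu+H_5\,d\eta .
\]
The relevant solution is specified by the Riemann--Hilbert problem in Appendix \ref{app:model}. Its unknown is a $3\times3$ matrix $\Psi(\xi)=\mathfrak G(\xi)e^{\Theta(\xi)}$, where $\Theta$ is diagonal and lists the three values of
\[
\vartheta(k)=\tfrac37k^7+\eta k^5+\mu k^2+\nu k,\qquad k^3=\xi .
\]
As in \cite[\S5.4]{DHL26}, the \emph{singular set} $\cZ$ consists of the $(\eta,\mu,\nu)$ for which this problem has no solution. We use one known fact about the string equation. Write $[f]_{-1}$ for the coefficient of the power $-1$ in the expansion of $f$ at infinity.

\begin{prop}[{\cite[\S1.2]{Hay24}}]\label{prop:hay}
Outside $\cZ$,
\[
\big[\tr\mathfrak G^{-1}(\partial_\xi\mathfrak G)\,\dd\Theta\big]_{-1}=\tfrac12\big(H_1\,d\nu+H_2\,d\mu+H_5\,d\eta\big).
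\]
\end{prop}
The left side is the isomonodromic differential, written as in \cite[\S1.1]{Hay25}. The correction term included there is the residue of a function that is $O(\xi^{-4/3})$ for the normalization \eqref{G-asym}, so it is zero.

\subsection{Main result}
\begin{defn}\label{def:scaling}
Fix $\kappa\in\mathbb R$. Let $\lambda=(4n/5)^{1/7}$ and $\delta t_{high}(s)=\frac19s+\frac29s^2-\frac89s^3$, and set
\[
\tau=\tau_c-\frac{5\eta}{12\lambda^2}+\frac{(1-\kappa)\nu}{2\lambda^6},\qquad
t=t_c+\delta t_{high}\Big(-\frac{5\eta}{12\lambda^2}\Big)-\frac{\kappa\nu}{18\lambda^6},\qquad
H=\frac{2\mu}{3\lambda^5}.
\]
\end{defn}

\begin{theorem}\label{thm:main}
Let $Z_{reg}=e^{n^2F(\tau,t,H)}$, where $F$ is the function \eqref{F}. It is independent of $n$ and holomorphic near the multicritical point. With $\tau,t,H$ as in Definition \ref{def:scaling},
\[
\dd\log\frac{Z_n(\tau,t,H;n)}{Z_{reg}(\tau,t,H)}=H_1\,d\nu+H_2\,d\mu+H_5\,d\eta+O(n^{-1/7})
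\]
as $n\to\infty$ through all integers, uniformly on compact subsets of $\CC^3\setminus\cZ$. The same holds if $\log Z_{reg}$ is replaced by the polynomial in $\eta,\mu,\nu$ obtained by expanding it in powers of $\lambda^{-1}$ and dropping the terms that tend to zero.
\end{theorem}

\begin{remark}\label{rem:norm}
This is \cite[Theorem 1.1]{DHL26}, with three normalizations corrected.
\begin{enumerate}
\item In \cite{DHL26} the factor $n^2$ multiplies the whole differential. It belongs to $\log Z_{reg}$ alone, since $\log Z_n$ already has order $n^2$.
\item The constants $c_\eta,c_\mu,c_\nu$ printed there amount to taking $\lambda=(16n/5)^{1/7}$. With that choice our theorem gives the limit $\dd\log\btau(4^{-2/7}\eta,4^{-5/7}\mu,4^{-6/7}\nu)$. The leading term of $\nu_n-\nu$ in \cite[\S2.2]{DHL26} agrees with our constants.
\item The polynomial is given there by a table, which stops before the terms of order one. We use a closed formula, and compare the two in Appendix \ref{app:reg}. The theorem determines $\log Z_{reg}$ up to a constant and $o(1)$, so no freedom is involved.
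\end{enumerate}
\end{remark}

\subsection{The method and its sources}
We pass from $\dd\log Z_n$ to a scalar Cauchy operator on the spectral curve, which is a sphere. In the uniformizing coordinate, the double scaling limit is a dilation at each of the two branch points. The Cauchy kernel is invariant under dilations, and the weights converge. Hence there is nothing to match.

Most ingredients have precedents. The critical curve and the pattern of contours are those of \cite{DHL25,DHL26}. Freezing the branch points of the curve is a standard device \cite{CK06,DG13}. Matrices with constant jumps built from biorthogonal polynomials and Pearcey integrals go back to \cite{BEH03,KM05,DK09}. Lemma \ref{lem:ladder} is a version of a theorem of Bertola and Marchal \cite{BM09}, and we prove it by their method of Schlesinger transformations \cite{JM81}. Our operator is integrable in the sense of \cite{IIKS90}. Hao and Neitzke \cite{HN24} write $\tau$-functions as regularized determinants of operators of the same form on double covers; see also \cite{Moo90}. Splitting an operator into rescaled contributions of separate critical points is an idea of Deift and Zhou \cite{DZ93}. Our contribution is to combine these into an exact formula whose limit can be taken directly.

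Apart from Proposition \ref{prop:hay}, we quote three classical results: Mehta's determinant formula, the asymptotics of Pearcey integrals, and the $L^2$ boundedness of the Cauchy operator. No lemma of \cite{DHL26} is used.

\subsection{Outline and notations}
Section \ref{sec:calc} states four propositions and deduces Theorem \ref{thm:main} from them. Section \ref{sec:curve} constructs the contour. Section \ref{sec:exact} proves the formula at finite $n$, and Section \ref{sec:limit} takes the limit.

We write $\dd$ for the differential in the parameters, $E_{ij}$ for the matrix units, and $\omega=e^{2\pi i/3}$. Positive constants $c$ may change from line to line. A tilde marks evaluation at the second variable $\tilde x$ of a kernel.

\section{Calculation of the critical partition function}\label{sec:calc}
\subsection{A linear family of spectral curves}
Put
\[
x(u)=u+\frac2u-\frac1{3u^3},\qquad r(u)=1-\frac1{u^2},\qquad \alpha=x(1)=\frac83,
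\]
so that $dx/du=r^2$. For $(\epsilon_5,\epsilon_2,\epsilon_1)$ near $0\in\CC^3$ define
\begin{align}
\Omega_c&=-\frac{u^4}{40}+\frac{2u^2}5-\frac3{40u^4}-\log u,\\
\Omega&=\Omega_c+\frac{\epsilon_5}{40}\big(u^4+4u^2+20u^{-2}-7u^{-4}\big)+\epsilon_2(u^4-2u^2)+\epsilon_1u^2 .
\end{align}
The function $e^{n\Omega}$ is single valued. We attach to $\Omega$ the potentials $V_1(x)=v_2x^2+v_4x^4$ and $V_2(y)=w_2y^2+w_4y^4$, where $\beta=(3+7\epsilon_5)/10$ and
\begin{equation}\label{vw}
v_2=\frac{6-\epsilon_5}{10}-10\epsilon_2+\epsilon_1,\quad v_4=\frac{\epsilon_5-1}{40}+\epsilon_2,\quad
w_2=\frac{6+9\epsilon_5}{10\beta^2},\quad w_4=-\frac1{12\beta^3}.
\end{equation}
Near $u=0$ the equation $V_2'(y)=x(u)$ has the solution $y=\beta u^{-1}+(2\beta-\epsilon_5)u+O(u^3)$. Let
\[
\theta=V_1(x(u))\ \text{ near }u=\infty,\qquad \theta=x(u)y-V_2(y)\ \text{ near }u=0 .
\]
We have $x^4=u^4+8u^2+O(1)$ at $\infty$, and $\partial_u\theta=yr^2$ at $0$. Comparing polar parts shows that
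\begin{equation}\label{match}
\Omega+\log u-\theta\quad\text{is holomorphic at $u=0$ and at $u=\infty$.}
\end{equation}

Define the moment determinants
\[
D_m=\det\Big(\int_\Gamma\int_\Gamma x^jy^ke^{n(xy-V_1(x)-V_2(y))}\,dx\,dy\Big)_{0\le j,k<m}.
\]
By Mehta's formula \cite{Meh81}, $D_m$ is a constant multiple of the $m\times m$ matrix integral with weight $e^{n\tr(XY-V_1(X)-V_2(Y))}$. Rescaling $X$ and $Y$ gives
\begin{equation}\label{ZD}
Z_n=C_n\tau^{-n^2}D_n,\qquad \tau^2=\frac1{4v_2w_2},\qquad te^H=\frac{v_4}{v_2^2},\qquad te^{-H}=\frac{w_4}{w_2^2},
\end{equation}
with $C_n$ depending only on $n$. The point $\epsilon=0$ is the multicritical point.

We scale the parameters as
\begin{equation}\label{hats}
\epsilon_5=-\hat\eta\lambda^{-2},\qquad \epsilon_2=-\tfrac15\hat\mu\lambda^{-5},\qquad \epsilon_1=-\tfrac25\hat\nu\lambda^{-6}.
\end{equation}
The coefficient of $\epsilon_5/40$ in $\Omega$ equals $u^{-6}(u^2-1)^5+9x^2-46$, and $n=\frac54\lambda^7$. Hence, up to a polynomial in $x(u)$,
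\begin{equation}\label{nOmega}
n\Omega\equiv n\Omega_c-\hat\eta\,q^5u^{-6}-\hat\mu\,q^2-\hat\nu\,q,\qquad q=\tfrac\lambda2(u^2-1).
\end{equation}
Let $g=-(q^5u^{-6}d\hat\eta+q^2d\hat\mu+q\,d\hat\nu)$ be the differential of the right side.

\subsection{Proof of Theorem \ref{thm:main}}
In Section \ref{sec:curve} we construct an oriented contour $\Sigma$, independent of $n$ and $\epsilon$. Each of its arcs carries two distinct branches $a(x),b(x)$ of the inverse of $x(u)$. Let $\w=e^{\frac n2(\Omega(a)-\Omega(b))}$. We consider the operators on $L^2(\Sigma,|dx|)$ whose kernels with respect to $d\tilde x$ are
\begin{equation}\label{KL}
\cK_n(x,\tilde x)=\frac1{2\pi i}\,\frac{\w\,\tilde\w}{r(a)\,(\tilde b-a)\,r(\tilde b)},\qquad
\cL_n(x,\tilde x)=\big(g(\tilde b)-g(a)\big)\cK_n(x,\tilde x).
\end{equation}
Since $g$ is a Laurent polynomial, each of the three components of $\cL_n$ has rank at most $10$.

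The \emph{model operators} $\cK_*,\cL_*$ are given by the same formulas, with
\begin{equation}\label{dict}
x(u),\quad r,\quad n\Omega,\quad g,\quad\Sigma\qquad\text{replaced by}\qquad k^3,\quad\sqrt3\,k,\quad-\vartheta,\quad-\dd\vartheta,\quad\Sigma_* .
\end{equation}
Here $\Sigma_*$ consists of the six rays along which $\Sigma$ leaves $\alpha$, translated to the origin, with the same labels and orientations. We write $\w_*$ for the model weight.

In the following statements the scaled variables lie in a compact set and $n$ is large.

\begin{prop}\label{prop:param}
Under Definition \ref{def:scaling} and \eqref{ZD}, we have $(\hat\eta,\hat\mu,\hat\nu)=(\eta,\mu,\nu)+O(\lambda^{-1})$, and this may be differentiated.
\end{prop}

\begin{prop}\label{prop:exact}
Wherever $1-\cK_n$ is invertible, $Z_n\ne0$ and
\[
\dd\log Z_n=n^2\,\dd F+\Tr\big[(1-\cK_n)^{-1}\cL_n\big]+O(1)\,d\epsilon_5 .
\]
\end{prop}

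\begin{prop}\label{prop:model}
Outside $\cZ$, the operator $1-\cK_*$ is invertible and $\Tr[(1-\cK_*)^{-1}\cL_*]=\frac12\dd\log\btau$.
\end{prop}

\begin{prop}\label{prop:conv}
After a unitary change of variables and extension by zero,
\[
\cK_n=\cK_*\oplus\cK_*\oplus0+O(\lambda^{-1}),\qquad \cL_n=\cL_*\oplus\cL_*\oplus0+O(\lambda^{-1})
\]
in operator norm, where the model operators are evaluated at $(\hat\eta,\hat\mu,\hat\nu)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model operators are holomorphic in the parameters. By Propositions \ref{prop:param}, \ref{prop:model} and \ref{prop:conv}, $1-\cK_n$ is therefore invertible for large $n$, and its inverse converges in norm at rate $\lambda^{-1}$. The ranks of $\cL_n$ and $\cL_*$ are bounded, so the traces converge at the same rate:
\[
\Tr\big[(1-\cK_n)^{-1}\cL_n\big]=2\Tr\big[(1-\cK_*)^{-1}\cL_*\big]+O(\lambda^{-1})=\dd\log\btau+O(\lambda^{-1}).
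\]
Now apply Proposition \ref{prop:exact}, noting that $d\epsilon_5=-\lambda^{-2}d\hat\eta$. Finally, truncating $n^2F$ changes it by a holomorphic function that is $O(\lambda^{-1})$ on compact sets, and so changes its differential by $O(\lambda^{-1})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:param}}
When $\epsilon_1=\epsilon_2=0$, equations \eqref{vw} and \eqref{ZD} read
\[
\tau^2=\frac{(3+7\epsilon_5)^2}{12(6-\epsilon_5)(2+3\epsilon_5)},\qquad
te^H=-\frac{5(1-\epsilon_5)}{2(6-\epsilon_5)^2},\qquad
te^{-H}=-\frac{5(3+7\epsilon_5)}{54(2+3\epsilon_5)^2}.
\]
Thus $H=O(\epsilon_5^3)$, and up to $O(\epsilon_5^4)$,
\[
\sigma:=\frac\tau{\tau_c}-1=\frac53\epsilon_5-\frac{55}{72}\epsilon_5^2+\frac{185}{216}\epsilon_5^3,\qquad
\frac t{t_c}-1=-\frac23\epsilon_5-\frac14\epsilon_5^2+\frac{59}{54}\epsilon_5^3=-\frac25\sigma-\frac15\sigma^2+\frac15\sigma^3 .
\]
The last expression is $\delta t_{high}(\tau-\tau_c)/t_c$. So $\Delta:=t-t_c-\delta t_{high}(\tau-\tau_c)$ is $O(\epsilon_5^4)$ on this line.

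The terms linear in $\epsilon_2,\epsilon_1$ are $\frac{25}3\epsilon_2-\frac56\epsilon_1$ for $\log\tau$, and $-\frac{10}3\epsilon_2-\frac53\epsilon_1$ for both $\log(t/t_c)$ and $H$. Give $\epsilon_5,\epsilon_2,\epsilon_1$ the weights $2,5,6$. Up to terms of higher weight we then have
\[
\tau-\tau_c=\tfrac5{12}\epsilon_5,\qquad H=-\tfrac{10}3\epsilon_2,\qquad \Delta=\tfrac5{36}\epsilon_1 .
\]
So $\epsilon\mapsto(\tau-\tau_c,H,\Delta)$ is locally biholomorphic, and its inverse respects the weights. Definition \ref{def:scaling} gives
\[
\big(\lambda^2(\tau-\tau_c),\ \lambda^5H,\ \lambda^6\Delta\big)=\big(-\tfrac5{12}\eta,\ \tfrac23\mu,\ -\tfrac1{18}\nu\big)+O(\lambda^{-2}).
\]
Comparison with \eqref{hats} proves the claim, and Cauchy's estimates give the derivatives. \qed

\section{The spectral curve}\label{sec:curve}
\subsection{Sheets and signs}
For $u=\rho e^{i\varphi}$ we have $\im x=\rho^{-3}\sin\varphi\,[(\rho^2-1)^2-\ell^2]$, where $\ell=\frac2{\sqrt3}|\sin\varphi|$. This divides the $u$-plane into four sheets:
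\[
1:\ \rho^2>1+\ell,\qquad 2:\ |\rho^2-1|<\ell,\qquad 3,4:\ \rho^2<1-\ell,
\]
with $\re u<0$ on sheet 3 and $\re u>0$ on sheet 4. Let $u_j(x)$ be the inverse branches. Sheet 2 is glued to sheet 1 along $[-\alpha,\alpha]$, to sheet 3 along $(-\infty,-\alpha]$, and to sheet 4 along $[\alpha,\infty)$. The sign of $\im u_j$ is that of $\im x$ for $j\neq2$, and the opposite for $j=2$. The sign of $\re u_2$ is that of $\re x$.

Let $Y=d\Omega_c/dx=\frac3{10}x(1/u)$. Then
\begin{equation}\label{Ypm}
Y-\tfrac3{10}x=-\tfrac1{10}(u-u^{-1})^3,\qquad
Y+\tfrac3{10}x=\tfrac85-\frac{(u-1)^4(u^2+4u+1)}{10u^3}.
\end{equation}
Put $Y_j=Y(u_j)$ and $\phi_j=\re\Omega_c(u_j)$. The horizontal and vertical derivatives of $\phi_j$ are $\re Y_j$ and $-\im Y_j$. Each $\phi_j$ is invariant under $x\mapsto\bar x$. The map $x\mapsto-x$ preserves $\phi_1,\phi_2$ and exchanges $\phi_3,\phi_4$. On the real axis we take boundary values from above.

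\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item[(a)] $\im Y_2<0$ on $(-\alpha,\alpha)$, and $\im Y_2>0$ for real $x$ with $|x|>\alpha$.
\item[(b)] $\re Y_3<0<\re Y_4$, and $\re Y_2$ has the sign of $\re x$.
\item[(c)] On the positive imaginary axis, $Y_1,Y_2$ are imaginary and $\im(Y_1-Y_2)>0$.
\item[(d)] In the open first quadrant, $Y_1$ never lies on the segment $[Y_2,Y_3]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $1/u_2$ lies in the upper half-plane, and its squared modulus is $1/(1+\ell)$ in the first case and $1/(1-\ell)$ in the second. So it lies in sheet 2 in the first case and in sheet 1 in the second.

(b) We have $\re x(1/u)=\rho^{-1}\cos\varphi\,[1+2\rho^2-\frac13\rho^4(4\cos^2\varphi-3)]$. The bracket is positive on sheets 2, 3 and 4, where $\rho^2<3$.

(c) Here $u_1=i\rho_1$ and $u_2=-i\rho_2$. By \eqref{Ypm}, $Y_1-Y_2=\frac i{10}\sum_{j=1,2}(\rho_j+\rho_j^{-1})^3$.

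(d) Let $0<\sigma<1$ and $f=Y_1-\sigma Y_2-(1-\sigma)Y_3$. On the positive imaginary axis and on $[0,\alpha]$ we have $\re Y_1=\re Y_2\ge0$, so $\re f>0$ by (b). On $(\alpha,\infty)$ we have $\im f<0$ by (a). At infinity $f\sim-x^3/10$. Thus $\arg f$ goes from $\pi/2$ to $-\pi$ along the two half-axes, and a large quarter circle adds $3\pi/2$. By the argument principle $f$ has no zeros in the quadrant. Hurwitz's theorem extends this to $\sigma=0,1$.
\end{proof}

Near $u=1$ define the coordinate $s=u-1+O((u-1)^2)$ by $x-\alpha=\frac43s^3$. The second identity in \eqref{Ypm} gives
\begin{equation}\label{local}
\Omega_c=\text{(a polynomial in $x$)}-\tfrac{12}{35}s^7+O(s^8).
\end{equation}
For $\pm\im x>0$ the values of $s$ on sheets $1,2,4$ are $s_1$, $\omega^{\mp1}s_1$, $\omega^{\pm1}s_1$, where $s_1$ is the principal cube root. As $x\to\infty$ with $\varphi=\arg x\in[0,\pi]$,
\begin{equation}\label{infty}
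\phi_1-\phi_j=-\tfrac1{40}|x|^4\cos4\varphi+O(|x|^2)\quad(j\geq2),\qquad
\phi_2-\phi_4=-c|x|^{4/3}\sin\tfrac{4\varphi}3+O(|x|^{2/3}).
\end{equation}
These expansions may be differentiated in $\varphi$.

\subsection{The contour}
\begin{lemma}\label{lem:contours}
There are simple polygonal paths starting at $\alpha$ with the following properties. The inequalities hold except at the endpoints.
\begin{center}
\begin{tabular}{c|c|c|c|c}
path & lies in & initial direction & ends & inequality\\\hline
$\Gamma_0$ & fourth quadrant & $-5\pi/14$ & along $\arg x=-\pi/4$ & $\phi_1>\max(\phi_2,\phi_3)$\\
$\Gamma_1$ & $\im x>0$ & $9\pi/14$ & along $\arg x=7\pi/8$ & $\phi_2>\phi_4$\\
$\Lambda_\pm$ & $\pm\im x>0$ & $\pm3\pi/14$ & along $\arg x=\pm\pi/16$ & $\phi_4>\phi_2$\\
$\Lambda_0$ & $\im x>0$ & $11\pi/14$ & at $-\alpha$ & $\phi_2>\phi_1$
\end{tabular}
\end{center}
The path $\Lambda_0$ is symmetric about the imaginary axis. Apart from endpoints, these five paths and their negatives are disjoint, except that $\Gamma_0$ may cross $-\Gamma_1$, and $-\Gamma_0$ may cross $\Gamma_1$, finitely many times.
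\end{lemma}
\begin{proof}
By \eqref{local}, each inequality among $\phi_1,\phi_2,\phi_4$ holds near $\alpha$ in the stated direction, with a difference asymptotic to $\frac{12\sqrt3}{35}|s|^7$. Also $\phi_2(\alpha)=\frac3{10}$ and $\phi_3(\alpha)=\Omega_c(\frac13)<0$. So $\phi_2>\phi_3$ on $[\alpha,\infty)$, by Lemma \ref{lem:signs}(b).

We construct the complex conjugate of $\Gamma_0$. In the closed first quadrant let $h=\min(\phi_1-\phi_2,\phi_1-\phi_3)$. This function has no positive local maximum:
\begin{itemize}
\item in the interior, (d) gives a direction in which both differences increase;
\item on $[0,\alpha]$ and on the imaginary axis, $\phi_1\le\phi_2$, by the gluing and by (c);
\item near $(\alpha,\infty)$, $h=\phi_1-\phi_2$, and its vertical derivative on the axis is $\im Y_2>0$.
\end{itemize}
Hence the component of $\{h>0\}$ containing the initial segment is unbounded. By \eqref{infty}, $\{h>0\}$ meets every large circle in a single arc, which contains $\arg x=\pi/4$. So the initial segment can be joined to that ray within $\{h>0\}$.

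For $\Gamma_1$ take $h=\phi_2-\phi_4$ in the closed upper half-plane. It is harmonic inside and vanishes on $[\alpha,\infty)$. Its vertical derivative on $(-\alpha,\alpha)$ is $-\im Y_2>0$. Its horizontal derivative on $(-\infty,-\alpha]$ is $\re(Y_2-Y_4)<0$. So again there is no positive local maximum. By \eqref{infty}, $\{h>0\}$ meets every large circle in a single arc containing $\arg x=7\pi/8$, and we conclude as before. A small perturbation makes the number of crossings finite.

Finally, by (a), $\phi_2-\phi_1$ has positive vertical derivative on $(-\alpha,\alpha)$, and so does $\phi_4-\phi_2$ on $(\alpha,\infty)$. Together with \eqref{local} and \eqref{infty}, this lets us draw $\Lambda_0$ and $\Lambda_\pm$ close enough to the real axis to avoid the other paths.
\end{proof}

We deform $\Gamma$ into $(-\Gamma_0)\cup[-\alpha,\alpha]\cup\Gamma_0$. The paths $\pm\Lambda_0$ enclose the \emph{central lens}, the paths $\Lambda_\pm$ the \emph{right lens}, and their negatives the \emph{left lens}. The path $\Gamma_1$ cuts the upper half-plane into an \emph{inner} part, which borders $(-\alpha,\alpha)$, and an \emph{outer} part. The path $-\Gamma_1$ does the same to the lower half-plane.

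The contour $\Sigma$ is the union of the ten paths. We label them by pairs of sheets, and also write $a,b$ for the corresponding branches $u_a,u_b$:
\[
\Gamma_0:\ (a,b)=(2,1),\qquad \Gamma_1:\ (4,2),\qquad \Lambda_\pm:\ (2,4),\qquad \Lambda_0:\ (1,2).
\]
The arcs of $\Gamma_0$ in the outer part are counted a second time, with the label $(3,1)$. The negatives of all these arcs get the same labels, with 3 and 4 exchanged. Thus $\phi_a<\phi_b$ on $\Sigma\setminus\{\pm\alpha\}$. The orientation is fixed in Section \ref{sec:X}.

\subsection{Estimates}
Fix a small $\delta>0$ and let $\Sigma^\pm=\Sigma\cap\{|x\mp\alpha|<\delta\}$. On $\Sigma^+$ use $k=\lambda s$ and $\xi=k^3=\frac34\lambda^3(x-\alpha)$. On $\Sigma^-$ use the same coordinates, composed with $u\mapsto-u$. We choose the square root $\w$ to be even, and to equal $1$ at $\pm\alpha$.

\begin{lemma}\label{lem:w}
On $\Sigma^\pm$ we have $\w_*=O(e^{-c|k|^7})$ and $\w-\w_*=O(\lambda^{-1}e^{-c|k|^7})$. On the rest of $\Sigma$ we have $|\w|\le e^{-cn(1+|x|)}$.
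\end{lemma}
\begin{proof}
Since $q=k(1+O(s))$ and $\frac{12}{35}n=\frac37\lambda^7$, equations \eqref{nOmega} and \eqref{local} give
\[
n\Omega=\text{(a polynomial in $x$)}-\vartheta(k)+O\big(\lambda^{-1}(1+|k|^8)\big),
\]
with $\vartheta$ evaluated at $(\hat\eta,\hat\mu,\hat\nu)$. The polynomial cancels in $\w$. On the six rays, $\re(k_a^7-k_b^7)=\sqrt3|k|^7$. This dominates the error when $\delta$ is small, which proves the first claim.

On the rest of $\Sigma$, Lemma \ref{lem:contours} and \eqref{infty} give $\phi_b-\phi_a\ge c(|a|^4+|a|^{-4}+|b|^4+|b|^{-4})$. The difference $\Omega-\Omega_c$ contributes only $O(\lambda^{-2})$ times the right side.
\end{proof}

Write $\cK_n=\w\,\mathcal C\,\w$, where $\mathcal C$ does not depend on $n$. Since $|dx|=|r|^2|du|$, multiplication by $r$ identifies $\mathcal C$ with the Cauchy operator from $L^2(b(\Sigma),|du|)$ to $L^2(a(\Sigma),|du|)$. These two sets are finite unions of smooth arcs on the sphere, and they meet in finitely many points. The Cauchy operator is bounded on such sets \cite{Dav84}. So $\mathcal C$ is bounded, and likewise its model counterpart $\mathcal C_*$.

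\section{The formula at finite $n$}\label{sec:exact}
\subsection{A matrix with constant jumps}\label{sec:X}
Let $\infty_l=e^{\pi i(2l-1)/4}\infty$. For a polynomial $Q$, integrate $Q(y)e^{n(xy-V_2(y))}dy$ along five contours to obtain entire functions of $x$:
\[
R=\int_{\infty_4}^{\infty_1},\qquad T=\int_{\infty_2}^{\infty_1},\qquad L=\int_{\infty_2}^{\infty_3},\qquad B=\int_{\infty_4}^{\infty_3},\qquad P=\int_{\infty_2}^{\infty_4}=\int_\Gamma .
\]
Let $C^+$ and $C^-$ be the entire continuations, from above and from below $\Gamma$, of
\[
\frac{e^{nV_1(x)}}{2\pi i}\int_\Gamma\frac{P(\tilde x)e^{-nV_1(\tilde x)}}{x-\tilde x}\,d\tilde x .
\]
Then
\begin{equation}\label{rel}
P=T-R=L-B=C^--C^+ .
\end{equation}

We recall the classical asymptotics of Pearcey integrals; see \cite{Par91}. Let $Q$ be monic of degree $m$. As $x\to\infty$, each of $R,T,L,B$ has the same complete expansion in powers of $1/y$,
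\begin{equation}\label{pearcey}
i\sqrt{\frac{\pi}{-6nw_4}}\;y^{m-1}e^{n\theta}\big(1+O(y^{-1})\big).
\end{equation}
It holds uniformly in $\epsilon$ and on closed subsectors of the plane slit along $\arg x=0$, $-\pi/2$, $\pi$, $\pi/2$, respectively. The branch is $u_4$ for $R$ and $u_3$ for $L$. For $T$ and $B$ it is $u_2$, continued from the upper and the lower half-plane, respectively. (Each integral is the recessive solution of a third order equation on the ray opposite the slit, where the saddle point method applies directly. It keeps its expansion until another exponential overtakes it, and this first happens on the slit.)

Assemble these functions into a row vector $\psi=(\psi^1,\psi^2,\psi^3,\psi^4)$ as follows.
\begin{itemize}
\item $\psi^1$ is $C^+$ above $\Gamma$ and $C^-$ below it.
\item In the upper half-plane, $\psi^2$ is $C^-$ in the central lens, $P$ in the rest of the inner part, and $T$ in the outer part. In the lower half-plane it is $C^+$, $-P$ and $B$ in the corresponding regions.
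\item $\psi^3$ is $B$ in the upper half of the left lens, $P$ in the lower half, and $L$ elsewhere.
\item $\psi^4$ is $-P$ in the upper half of the right lens, $T$ in the lower half, and $R$ elsewhere.
\end{itemize}
Across the real axis the components are permuted exactly as the sheets are. So $\psi$ is a single function on the $u$-sphere. By \eqref{rel}, across an arc labelled $(a,b)$ the component $\psi^b$ jumps by $\pm\psi^a$, and there are no other jumps. (On the doubled arcs of $\Gamma_0$ the two jumps add up to $P=\psi^3-\psi^2$.) We orient each labelled arc so that the value on its left minus the value on its right is $+\psi^a$. The map $x\mapsto-x$ exchanges $C^+\leftrightarrow C^-$, $R\leftrightarrow L$, $T\leftrightarrow B$, $P\leftrightarrow-P$ in this construction, so it preserves the orientation.

No $D_m$ vanishes identically in $\epsilon$. Indeed, $\epsilon\mapsto(\tau,t,H)$ is open and the matrix integral is positive for $t>0$. We assume for now that $D_1\cdots D_{n+3}\neq0$. For $m\le n+2$, let $Q_m$ be the monic polynomial of degree $m$ that is orthogonal to $1,x,\dots,x^{m-1}$ in the pairing defining $D_m$. Its pairing with $x^m$ is $h_m=D_{m+1}/D_m$. Let $\psi_m$ be the row built from $Q_m$. Let $\psi_{-1}$ be the row built from $C^\pm=e^{nV_1}$ and $R=T=L=B=P=0$.

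Write $\theta_j=\theta(u_j)$ and $y_j=y(u_j)$. For $m\ge0$, in all directions,
\begin{equation}\label{psi-asym}
\psi_m^1\sim\frac{h_m}{2\pi i}\,x^{-m-1}e^{n\theta_1},\qquad
\psi_m^j\sim i\sqrt{\frac{\pi}{-6nw_4}}\;y_j^{m-1}e^{n\theta_j}\quad(j=2,3,4),
\end{equation}
with complete expansions. The first follows from orthogonality. The second is \eqref{pearcey}, except where $\pm P$ appears. There we use $-P=B-L$ for $|\arg x|\le\pi/8$ and $P=T-R$ for $|\arg(-x)|\le\pi/8$. In both cases the second term is exponentially smaller than the first.

Let $X_m$ be the matrix with rows $\psi_{m-1},\psi_m,\psi_{m+1},\psi_{m+2}$. Up to a sign in the lower half-plane, $e^{-nV_1}\det X_m$ is entire. It has a nonzero limit at infinity, by \eqref{psi-asym} and because $\theta_2+\theta_3+\theta_4$ is constant. So it is a nonzero constant, and $X_m$ is invertible.

\subsection{The determinant as a residue}
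With $'=\partial/\partial x$, define
\[
\varpi_m=n\Big[\sum_{j=1}^4\big((X_m^{-1}X_m')_{jj}-n\theta_j'\big)\,\dd\theta_j\Big]_{-1}.
\]

\begin{lemma}\label{lem:ladder}
We have $\dd\log D_n=\varpi_n-\frac{n^2}6\,\dd\log w_4-\varpi_0$. The form $\varpi_0$ is holomorphic, and equals $O(1)\,d\epsilon_5$ uniformly in $n$.
\end{lemma}
\begin{proof}
By integration by parts, multiplying $\psi$ by $x$ amounts to replacing $Q$ by $V_2'Q-Q'/n$ and adding a multiple of $\psi_{-1}$. For $Q=Q_m$ the new polynomial is orthogonal to $x^j$ for $j<m-1$, and the multiple vanishes unless $m=0$. Hence
\[
x\psi_m=4w_4\psi_{m+3}+\text{(a constant combination of $\psi_{m-1},\dots,\psi_{m+2}$)}.
\]
So $X_{m+1}=A_mX_m$ with $A_m'=E_{42}/(4w_4)$. It follows that
\[
X_{m+1}^{-1}X_{m+1}'-X_m^{-1}X_m'=\psi^*\psi_m,
\]
where $\psi^*$ is the last column of $X_{m+1}^{-1}/(4w_4)$. Let $p_j$ be the diagonal entries of this rank one matrix. For $l=0,1,2,3$ we have $\psi_{m+l}\psi^*=\delta_{l3}/(4w_4)$. By \eqref{psi-asym}, these relations say that
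\[
\sum_{j=1}^4p_j=0,\qquad \sum_{j=2}^4p_jy_j^l\,(1+o(1))=\frac{\delta_{l3}}{4w_4}\quad(l=1,2,3).
\]
Since $4w_4y_j^3\sim x$, the solution satisfies $p_j\sim1/(3x)$ for $j\ge2$, and $p_1\sim-1/x$.

The jumps do not depend on the parameters. So $(\dd\psi_m)\psi^*=\sum_jp_j\,\dd\log\psi_m^j$ is entire. It grows polynomially, so it is a polynomial and has no $x^{-1}$ term. At fixed $x$, \eqref{psi-asym} gives
\[
\dd\log\psi_m^1=n\,\dd\theta_1+\dd\log h_m+o(1),\qquad
\dd\log\psi_m^j=n\,\dd\theta_j-\tfrac{2m+1}6\,\dd\log w_4+o(1)\quad(j\geq2).
\]
Therefore
\[
\varpi_{m+1}-\varpi_m=n\Big[\sum_jp_j\,\dd\theta_j\Big]_{-1}=\dd\log h_m+\tfrac{2m+1}6\,\dd\log w_4 .
\]
Summing over $0\le m<n$ proves the identity.

It remains to bound $\varpi_0$. Near infinity $X_0$ is block triangular, and the term $j=1$ vanishes. In the other terms we may replace $X_0$ by the $3\times3$ matrix $\mathsf W$ of the integrals $T,L,R$ with $Q=1,y,y^2$. It depends only on $\epsilon_5$. It satisfies $\mathsf W'=n\mathsf V\mathsf Y\mathsf V^{-1}\mathsf W$, where $\mathsf Y=\diag(y_j)$ and $\mathsf V$ is the Vandermonde matrix of the $y_j$. The saddle point expansion gives $\mathsf W=\mathsf V(1+\mathsf E)\mathsf D$, with $\mathsf D$ diagonal and $\mathsf E=O(n^{-1}y^{-4})$. Since $[\mathsf Y,\mathsf E]$ has zero diagonal,
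\[
(\mathsf W^{-1}\mathsf W')_{jj}=n\big((1+\mathsf E)^{-1}\mathsf Y(1+\mathsf E)\big)_{jj}=ny_j+O(n^{-1}y^{-7}).
\]
Now $\theta_j'=y_j$, $\dd\theta_j=O(y^4)\,d\epsilon_5$ and $y^{-3}=O(1/x)$. Hence $\varpi_0=O(1)\,d\epsilon_5$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}\label{sec:green}
Let $S=X_n\diag(e^{-n\Omega(u_j)})$. As for $X_m$, the determinant of $S$ is constant up to sign. For $u$ on sheet $j$ and $v$ on sheet $i$, with $x(v)\notin\Sigma$, put
\begin{equation}\label{green}
\cG(u,v)=r(u)\,r(v)\,\frac{\big(S(x(v))^{-1}S(x(u))\big)_{ij}}{x(u)-x(v)} .
\end{equation}
As a function of $u$, this has the following properties.
\begin{itemize}
\item Its only pole is at $u=v$, since the numerator vanishes at the other preimages of $x(v)$. Because $r(u)r(v)/(x(u)-x(v))=1/(u-v)+O(u-v)$,
\[
\cG(u,v)=\frac1{u-v}+\cW(v)+O(u-v),\qquad \cW(v)=r(v)^2\,(S^{-1}S')_{ii}.
\]
\item It is $O(1/u)$ at $\infty$ and bounded at $0$. Indeed, by \eqref{match} and \eqref{psi-asym}, $r\psi_me^{-n\Omega}=O(u^{n-m-1})$ at both points, and $n-1\le m\le n+2$.
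\item It jumps only across $b(\Sigma)$, by $\w^2\,\cG(a,v)\,r(b)/r(a)$.
\end{itemize}
Since $db=dx/r(b)^2$, Plemelj's formula and Liouville's theorem give
\begin{equation}\label{cauchy}
\cG(u,v)=\frac1{u-v}+\frac1{2\pi i}\int_\Sigma\frac{\w^2\,\cG(a,v)}{r(a)\,r(b)\,(b-u)}\,dx .
\end{equation}
Introduce three functions in $L^2(\Sigma)$:
\[
f_v=\frac{\w\,\cG(a,v)}{r(a)},\qquad \chi_v=\frac{\w}{r(a)(a-v)},\qquad \chi^v=\frac{\w}{2\pi i\,r(b)(b-v)} .
\]
Evaluating \eqref{cauchy} on $a(\Sigma)$ gives $f_v=\chi_v+\cK_nf_v$. Letting $u\to v$ in \eqref{cauchy} then gives, if $1-\cK_n$ is invertible,
\begin{equation}\label{W}
\cW(v)=\int_\Sigma\chi^v\,(1-\cK_n)^{-1}\chi_v\,dx .
\end{equation}
By Lemma \ref{lem:w}, $\chi_v$ and $\chi^v$ have asymptotic expansions in $L^2$ as $v\to\infty$ or $v\to0$ along the positive axis. In particular $\cW=O(v^{-2})$ at $\infty$ and $\cW=O(1)$ at $0$.

Let $\cR[f]$ be the coefficient of $u^{-1}$ in the expansion of $f$ at $\infty$, minus the same coefficient at $0$. Then $[\sum_jf(u_j)u_j']_{-1}=\cR[f]$, so
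\[
\varpi_n=n^2\,\cR\big[\partial_u(\Omega-\theta)\,\dd\theta\big]+\cR\big[\cW\,n\,\dd\theta\big].
\]
In the last term we may replace $\dd\theta$ by $\dd\Omega$, by \eqref{match} and the bounds on $\cW$. We may then replace $n\,\dd\Omega$ by $g$, since the difference is a polynomial in $x$ and $\tr S^{-1}S'=0$. By the residue theorem,
\[
\cR_v\Big[\frac{g(v)}{(a-v)(\tilde b-v)}\Big]=\frac{g(\tilde b)-g(a)}{\tilde b-a}.
\]
So \eqref{W} yields
\begin{equation}\label{trace}
\cR[g\cW]=\Tr\big[(1-\cK_n)^{-1}\cL_n\big].
\end{equation}
Appendix \ref{app:reg} computes a function $F$ with
\begin{equation}\label{dF}
\dd F=\cR\big[\partial_u(\Omega-\theta)\,\dd\theta\big]-\tfrac16\,\dd\log w_4-\dd\log\tau .
\end{equation}
Combining this with \eqref{ZD} and Lemma \ref{lem:ladder}, we obtain
\[
\dd\log Z_n=n^2\,\dd F+\Tr\big[(1-\cK_n)^{-1}\cL_n\big]-\varpi_0
\]
on the dense set where $D_1\cdots D_{n+3}\ne0$. The right side is holomorphic wherever $1-\cK_n$ is invertible. Hence $Z_n$ has no zeros there, and the identity holds there. \qed

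\section{The double scaling limit}\label{sec:limit}
\subsection{Proof of Proposition \ref{prop:model}}
Let $X_*=(\Psi^{-1})^T$. Label its columns by the sheets $(1,4,2)$ in the upper half-plane and $(1,2,4)$ in the lower. Then each column corresponds to the branch of $k=\xi^{1/3}$ with that label, and the jump on the negative axis just glues the sheets. The table in Appendix \ref{app:model} shows that on the six rays $X_*$ has the same jumps as the components $1,2,4$ of $\psi$ near $\alpha$.

Under \eqref{dict}, the matrix $S$ becomes $(\mathfrak G^{-1})^T$ with relabelled columns, so $S^{\pm1}=O(1+|k|)$. Define $\cG$ by \eqref{green}. It is $O(1/u)$ as $u\to\infty$, so \eqref{cauchy} holds. It is also $O(1/v)$ as $v\to\infty$. Across an arc labelled $(a,b)$, row $a$ of $X_*^{-1}$ jumps by minus row $b$. The same argument in the variable $v$ therefore gives
\begin{equation}\label{cauchy2}
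\cG(u,v)=\frac1{u-v}-\frac1{2\pi i}\int_{\Sigma_*}\frac{\w_*^2\,\cG(u,b)}{r(a)\,r(b)\,(a-v)}\,d\xi .
\end{equation}
Consider the kernel
\[
\mathcal M(\xi,\tilde\xi)=-\frac{\w_*\tilde\w_*\,\cG(a,\tilde b)}{2\pi i\,r(a)\,r(\tilde b)}
=\frac{\w_*\tilde\w_*\,\big(S(\tilde\xi)^{-1}S(\xi)\big)_{\tilde ba}}{2\pi i\,(\tilde\xi-\xi)} .
\]
It defines a bounded operator, because $\w_*S^{\pm1}$ is bounded and the Cauchy operator on six rays is bounded. The sets $a(\Sigma_*)$ and $b(\Sigma_*)$ meet only at $0$. So we may set $u=a(\xi)$ and $v=b(\tilde\xi)$ in \eqref{cauchy} and \eqref{cauchy2}. This gives
\[
\mathcal M=\cK_*+\cK_*\mathcal M=\cK_*+\mathcal M\cK_* ,
\]
so $1+\mathcal M$ is the inverse of $1-\cK_*$.

The derivation of \eqref{trace} now applies, with only the expansion at infinity since $g=-\dd\vartheta$ is a polynomial. As $S^{-1}S'=-(\mathfrak G^{-1}\mathfrak G')^T$ up to relabelling,
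\[
\Tr\big[(1-\cK_*)^{-1}\cL_*\big]=\Big[-\sum_j(S^{-1}S')_{jj}\,\dd\vartheta(k_j)\Big]_{-1}=\big[\tr\mathfrak G^{-1}\mathfrak G'\,\dd\Theta\big]_{-1}.
\]
By Proposition \ref{prop:hay}, this is $\frac12\dd\log\btau$. \qed

\subsection{Proof of Proposition \ref{prop:conv}}
Recall that $\cK_n=\w\,\mathcal C\,\w$ with $\mathcal C$ bounded. By Lemma \ref{lem:w}, restricting both variables to $\Sigma^+\cup\Sigma^-$ changes $\cK_n$ by $O(e^{-cn})$ in norm. The coordinate $\xi$ embeds each $L^2(\Sigma^\pm)$ isometrically in $L^2(\Sigma_*)$, and multiplies kernels by $\frac43\lambda^{-3}$.

On $\Sigma^+$ we have $r=2s/\sqrt{u'(s)}$. Since $u(s)$ is conformal near $0$,
\[
\frac{\sqrt{u'(s)u'(\tilde s)}}{u(\tilde s)-u(s)}=\frac1{\tilde s-s}+O(1).
\]
So the block of $\cK_n$ on $\Sigma^+\times\Sigma^+$ has the kernel
\[
\frac1{2\pi i}\,\frac{\w\,\tilde\w}{3\,k_a\tilde k_b}\Big(\frac1{\tilde k_b-k_a}+O(\lambda^{-1})\Big).
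\]
The first term is $\w\,\mathcal C_*\w$, which equals $\cK_*+O(\lambda^{-1})$ by Lemma \ref{lem:w}. The second term has Hilbert--Schmidt norm $O(\lambda^{-1})$, because $\w/k$ is bounded in $L^2(|d\xi|)$ uniformly in $n$. By symmetry, the block on $\Sigma^-\times\Sigma^-$ is the same. Between $\Sigma^+$ and $\Sigma^-$ we have $|\tilde b-a|\ge1$, so the kernel is of the same size as the second term. This proves the claim for $\cK_n$.

For the other operator, write
\[
\cL_n=\w\,\mathcal C\,\big(g(b)\w\big)-\big(g(a)\w\big)\,\mathcal C\,\w .
\]
The function $g$ is even, and $g=-\dd\vartheta(k)+O(\lambda^{-1}(1+|k|^6))$ near $u=\pm1$. Elsewhere on $a(\Sigma)\cup b(\Sigma)$ it grows polynomially in $\lambda$ and $x$. So $g(a)\w$ and $g(b)\w$ converge to their model counterparts with the same bounds as $\w$, and the same argument applies. \qed

\appendix
\section{The regularizing factor}\label{app:reg}
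We integrate \eqref{dF}. Write $\Omega+\log u=c_4u^4+c_2u^2+c_{-2}u^{-2}+c_{-4}u^{-4}$. With $\varrho=\epsilon_5/(2\beta)$, the coefficients are
\[
c_4=v_4,\qquad c_2=v_2+8v_4,\qquad c_{-2}=\beta\varrho,\qquad c_{-4}=-\beta/4 .
\]
Let $A_l^\infty$ be the coefficient of $u^{-l}$ in $\theta$ at $\infty$, and $A_l^0$ the coefficient of $u^l$ in $\theta$ at $0$. By \eqref{match},
\[
\cR\big[\partial_u(\Omega-\theta)\,\dd\theta\big]=\dd\Big(A_0^0-A_0^\infty-\sum_{l=2,4}l\,c_lc_{-l}\Big)+\sum_{l=2,4}l\,\big(A_l^\infty\,\dd c_l+A_l^0\,\dd c_{-l}\big).
\]
At $\infty$ we expand $V_1(x(u))$. At $0$ we put $z=u^{-1}(1-6u^2-3u^4)^{1/3}$ and $p=4-2\varrho$. Then $y/\beta$ solves the cubic $(y/\beta)^3-3p\,(y/\beta)=z^3$, and Cardano's formula gives
\[
\theta=-\beta\Big(\frac{z^4}4+\frac{pz^2}2+\frac{p^2}2+\frac{p^3}{6z^2}-\frac{p^4}{12z^4}+O(z^{-6})\Big).
\]
The coefficients are
\begin{align*}
A_0^\infty&=4v_2+\tfrac{68}3v_4, & A_0^0&=-\beta\big(1-4\varrho+2\varrho^2\big),\\
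A_2^\infty&=\tfrac{10}3v_2+24v_4, & A_2^0&=-\beta\big(\tfrac{10}3-10\varrho+8\varrho^2-\tfrac43\varrho^3\big),\\
A_4^\infty&=-\tfrac43v_2+\tfrac23v_4, & A_4^0&=-\beta\big(\tfrac{19}6-\tfrac{20}3\varrho+\tfrac{16}3\varrho^3-\tfrac43\varrho^4\big).
\end{align*}
Hence \eqref{dF} holds with
\begin{equation}\label{F}
\begin{aligned}
F={}&\tfrac{10}3v_2^2+48v_2v_4+\tfrac{580}3v_4^2-4v_2-\tfrac{68}3v_4-\epsilon_5(v_2+8v_4)+\beta v_4-\beta\big(1-4\varrho+2\varrho^2\big)\\
&+\beta^2\big(\tfrac{19}{12}-\tfrac{20}3\varrho+10\varrho^2-\tfrac{16}3\varrho^3+\tfrac23\varrho^4\big)+\tfrac12\log\beta-\log\tau .
\end{aligned}
\end{equation}
We regard $F$ as a function of $(\tau,t,H)$ through the local inverse of \eqref{ZD}.

As a check, put $s=\tau_c-\tau$ on the line $\epsilon_1=\epsilon_2=0$. Then
\[
-\big(F+\tfrac12\log\tau\big)=\text{const}+\tfrac{276}{125}s+\tfrac{2288}{625}s^2+\tfrac{115624}{9375}s^3+O(s^4).
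\]
These are the coefficients of $\eta,\eta^2,\eta^3$ in the entries $M_2,M_4,M_6$ of the table in \cite[Appendix A]{DHL26}. So those entries agree with \eqref{F} up to an overall sign and the power of $\tau$ in Mehta's formula.

\section{The model Riemann--Hilbert problem}\label{app:model}
This is the problem of \cite{Hay24}, with the Stokes multipliers of \cite{Hay25,DHL26}. The matrix $\Psi$ is holomorphic off seven rays and bounded at $0$. The rays are oriented outwards, and $\Psi_+=\Psi_-J$ on each. On the negative axis $J=E_{12}+E_{23}+E_{31}$. On the other six rays $J$ is given in the second column below.

The third column is the resulting jump of $X_*=(\Psi^{-1})^T$ when the ray is crossed counterclockwise, with $(j)$ standing for the column of sheet $j$. The last column is the jump of $\psi$ near $\alpha$. The two agree by \eqref{rel}.
\begin{center}
\begin{tabular}{c|c|c|c}
$\arg\xi$ & $J$ & jump of $X_*$ & $(\psi^1,\psi^2,\psi^4)$ before and after\\\hline
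$3\pi/14$ & $1-E_{23}$ & $(4)\to(4)+(2)$ & $(C^+,T,-P)\to(C^+,T,R)$\\
$9\pi/14$ & $1+E_{32}$ & $(2)\to(2)-(4)$ & $(C^+,T,R)\to(C^+,P,R)$\\
$11\pi/14$ & $1-E_{31}$ & $(2)\to(2)+(1)$ & $(C^+,P,R)\to(C^+,C^-,R)$\\
$-11\pi/14$ & $1+E_{21}$ & $(2)\to(2)-(1)$ & $(C^-,C^+,R)\to(C^-,-P,R)$\\
$-5\pi/14$ & $1-E_{12}$ & $(1)\to(1)+(2)$ & $(C^-,-P,R)\to(C^+,-P,R)$\\
$-3\pi/14$ & $1+E_{32}$ & $(4)\to(4)-(2)$ & $(C^+,-P,R)\to(C^+,-P,T)$
\end{tabular}
\end{center}
At infinity $\Psi=\mathfrak Ge^\Theta$, where $\Theta=\diag\big(\vartheta(\xi^{1/3}),\vartheta(\omega\xi^{1/3}),\vartheta(\omega^2\xi^{1/3})\big)$ and
\begin{equation}\label{G-asym}
\mathfrak G\sim\frac i{\sqrt3}\diag(\xi^{1/3},1,\xi^{-1/3})
\begin{pmatrix}1&\omega&\omega^2\\1&1&1\\1&\omega^2&\omega\end{pmatrix}
\Big(1+\sum_{l\ge1}\Psi_l\,\xi^{-l/3}\Big).
\end{equation}
These conditions determine $\Psi$ up to a left factor independent of $\xi$. Such a factor does not affect $\cG$ or the differential in Proposition \ref{prop:hay}. The problem is solvable on a nonempty open set of parameters \cite{Hay25}.

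\begin{thebibliography}{BDKS90}
\bibitem[BEH03]{BEH03} M.~Bertola, B.~Eynard, J.~Harnad, Differential systems for biorthogonal polynomials appearing in 2-matrix models and the associated Riemann--Hilbert problem, \emph{Comm. Math. Phys.} 243 (2003).
\bibitem[BM09]{BM09} M.~Bertola, O.~Marchal, The partition function of the two-matrix model as an isomonodromic tau function, \emph{J. Math. Phys.} 50 (2009); arXiv:0809.1598.
\bibitem[BD16]{BD16} P.~Bleher, A.~Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, \emph{Random Matrices Theory Appl.} 5 (2016).
\bibitem[BK87]{BK87} D.~Boulatov, V.~Kazakov, The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents, \emph{Phys. Lett. B} 186 (1987).
\bibitem[BDKS90]{BDKS90} E.~Br\'ezin, M.~Douglas, V.~Kazakov, S.~Shenker, The Ising model coupled to 2D gravity. A nonperturbative analysis, \emph{Phys. Lett. B} 237 (1990).
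\bibitem[CK06]{CK06} T.~Claeys, A.~Kuijlaars, Universality of the double scaling limit in random matrix models, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem[CGM90]{CGM90} \v C.~Crnkovi\'c, P.~Ginsparg, G.~Moore, The Ising model, the Yang--Lee edge singularity, and 2D quantum gravity, \emph{Phys. Lett. B} 237 (1990).
\bibitem[Dav84]{Dav84} G.~David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984).
\bibitem[DZ93]{DZ93} P.~Deift, X.~Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993).
\bibitem[DG13]{DG13} M.~Duits, D.~Geudens, A critical phenomenon in the two-matrix model in the quartic/quadratic case, \emph{Duke Math. J.} 162 (2013).
\bibitem[DHL25]{DHL25} M.~Duits, N.~Hayford, S.-Y.~Lee, The Ising model coupled to 2D gravity: genus zero partition function, \emph{SIGMA} 21 (2025), 079.
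\bibitem[DHL26]{DHL26} M.~Duits, N.~Hayford, S.-Y.~Lee, The Ising model coupled to 2D gravity: critical partition function, arXiv:2606.27125.
\bibitem[DK06]{DK06} M.~Duits, A.~Kuijlaars, Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight, \emph{Nonlinearity} 19 (2006).
\bibitem[DK09]{DK09} M.~Duits, A.~Kuijlaars, Universality in the two-matrix model: a Riemann--Hilbert steepest-descent analysis, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem[FIK92]{FIK92} A.~Fokas, A.~Its, A.~Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992).
\bibitem[GM90]{GM90} D.~Gross, A.~Migdal, Nonperturbative solution of the Ising model on a random surface, \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem[HN24]{HN24} Q.~Hao, A.~Neitzke, A new construction of $c=1$ Virasoro blocks, arXiv:2407.04483.
\bibitem[Hay24]{Hay24} N.~Hayford, The Ising model coupled to 2D gravity: higher-order Painlev\'e equations/the $(3,4)$ string equation, arXiv:2405.03260.
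\bibitem[Hay25]{Hay25} N.~Hayford, Asymptotic properties of a special solution to the $(3,4)$ string equation, arXiv:2507.22646.
\bibitem[IIKS90]{IIKS90} A.~Its, A.~Izergin, V.~Korepin, N.~Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990).
\bibitem[JM81]{JM81} M.~Jimbo, T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, \emph{Physica D} 2 (1981).
\bibitem[Kaz86]{Kaz86} V.~Kazakov, Ising model on a dynamical planar random lattice: exact solution, \emph{Phys. Lett. A} 119 (1986).
\bibitem[KM05]{KM05} A.~Kuijlaars, K.~McLaughlin, A Riemann--Hilbert problem for biorthogonal polynomials, \emph{J. Comput. Appl. Math.} 178 (2005).
\bibitem[Meh81]{Meh81} M.~L.~Mehta, A method of integration over matrix variables, \emph{Comm. Math. Phys.} 79 (1981).
\bibitem[Mol19]{Mol19} L.~Molag, The matching condition for larger size Riemann--Hilbert problems, arXiv:1911.01322.
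\bibitem[Moo90]{Moo90} G.~Moore, Geometry of the string equations, \emph{Comm. Math. Phys.} 133 (1990).
\bibitem[Par91]{Par91} R.~B.~Paris, The asymptotic behaviour of Pearcey's integral for complex variables, \emph{Proc. Roy. Soc. London A} 432 (1991).
\end{thebibliography}

\end{document}
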